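\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{const}{Construction}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\rsat}{sat^*}
\newcommand{\hS}{\widehat S}

\title{Sharp bounds on the proper rainbow saturation numbers of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proper rainbow saturation number $\rsat(n,H)$ is the least number of edges in an $n$-vertex graph that is edge-maximal subject to having a proper edge-coloring with no rainbow copy of $H$. Baker et al.\ determined $\rsat(n,K_4)$ asymptotically. For larger cliques $K_r$, the known bounds on the coefficient of $n$ were $r-1$ and $O(r^3)$. We prove that $\rsat(n,K_r)=(r+\Theta(\sqrt r))n$ when $r$ is large and $n$ is large in terms of $r$. We also determine $\rsat(n,K_4)$ up to an additive constant.
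\end{abstract}

\section{Introduction}

How many more edges does a saturated graph need if only rainbow cliques are forbidden? In the uncolored problem, $\sat(n,H)$ is the least number of edges in an edge-maximal $H$-free graph on $n$ vertices. Erd\H{o}s, Hajnal, and Moon~\cite{EHM} proved that $\sat(n,K_r)=(r-2)n-\binom{r-1}{2}$ for $n\ge r$.

An edge-coloring is \emph{proper} if each color class is a matching, and a subgraph is \emph{rainbow} if its edges have distinct colors. A graph $G$ is \emph{(properly) rainbow $H$-saturated} if
\begin{enumerate}
\item some proper edge-coloring of $G$ has no rainbow copy of $H$, and
\item no graph obtained by adding an edge to $G$ has such a coloring.
\end{enumerate}
The largest size of such a graph on $n$ vertices is the rainbow Tur\'an number of Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV}. The smallest size is the \emph{proper rainbow saturation number} $\rsat(n,H)$ of Bushaw, Johnston, and Rombach~\cite{BJR}.

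A properly colored triangle is always rainbow, so the first clique of interest is $K_4$. Baker, Gomez-Leos, Halfpap, Heath, Martin, Miller, Parker, Pungello, Schwieder, and Veldt~\cite[Theorem 1.1]{Baker} proved that
\[\tfrac72n-O(\sqrt n)\le \rsat(n,K_4)\le \tfrac72n+O(1).\]
Lane and Morrison~\cite{LM} found the upper bound independently. For general $r$ and large $n$, the best previous bounds that we know of are
\[(r-1)n-O_r(1)\le \rsat(n,K_r)\le \left(\tfrac14+O\left(\tfrac1{\log r}\right)\right)r^3n.\]
The lower bound was stated in~\cite{BJR} and given a corrected proof in~\cite{Baker}. The upper bound is due to Lane and Morrison~\cite{LM}, and improves bounds of order $r^4n$ in~\cite{Baker,BJR}. Our main result determines the leading term of the coefficient of $n$, together with the order of the second term.

\begin{restatable}{thm}{mainthm}\label{thm:main}
There is an absolute constant $\kappa$ such that, for every $r\ge6$ and every $n$ that is large in terms of $r$,
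\[\left(r+\sqrt{r/8}-3\right)n\le \rsat(n,K_r)\le \left(r+\kappa\sqrt r\right)n.\]
\end{restatable}

Thus, for large $r$ and $n$, the ratio $\rsat(n,K_r)/\sat(n,K_r)$ is $1+\Theta(r^{-1/2})$. Our second result reduces the error term in the theorem of Baker et al.\ to a constant.

\begin{restatable}{thm}{fourthm}\label{thm:four}
We have $\rsat(n,K_4)=\frac72n+O(1)$.
\end{restatable}

Section~\ref{sec:large} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:four} that of Theorem~\ref{thm:four}.

\medskip
\textbf{Remark.} In a different rainbow saturation problem, the coloring is given together with the graph and need not be proper. For that problem, Chakraborti, Hendrey, Lund, and Tompkins~\cite{CHLT} placed the coefficient of $n$ between $r+\Omega(r^{1/3})$ and $r+O(r^{1/2})$. As in their work, we start from a small colored graph whose largest rainbow cliques can avoid any one color. Here, however, the whole graph may be recolored after an edge is added, and most of our construction serves to control this. Attaching gadgets that force a coloring is an idea of Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}. Bounding the size of an arbitrary saturated supergraph of a well-chosen graph is the method of K\'aszonyi and Tuza~\cite{KT}, which is also used in~\cite{LM}.

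\subsection{Notation and Preliminary Definitions}

We write $d(v)$, $N(v)$, and $N[v]$ for the degree, neighborhood, and closed neighborhood of $v$, and put $d_D(v)=|N(v)\cap D|$. We identify a clique with its vertex set and write $Q+v$ for $Q\cup\{v\}$. For $D\subseteq V(G)$ we have
\begin{equation}\label{eq:weight}
e(G)=e(G[D])+\sum_{v\notin D}f_D(v),\qquad\text{where } f_D(v)=\frac{d(v)+d_D(v)}2.
\end{equation}

A coloring is \emph{good} if it is proper and has no rainbow $K_r$, and \emph{saturated} means rainbow $K_r$-saturated. Every graph with a good coloring has a saturated supergraph on the same vertex set. Two nonadjacent vertices of a saturated graph have at least $r-2$ common neighbors that form a clique, since otherwise they could be joined in a new color. In our constructions, each edge whose color is not specified receives its own new color.

In a proper coloring, a clique that is not rainbow has two disjoint edges of the same color. A common neighbor $w$ of a rainbow clique $Q$ is \emph{bad} for $Q$ if $Q+w$ is not rainbow. The following count appears in~\cite[Lemma 2.5 and Observation 2.9]{Baker}.

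\begin{obs}\label{obs:bad}
In a properly colored graph, the following hold.
\begin{enumerate}
\item[(a)] A rainbow clique on $j<r$ vertices has at most $j\binom{j-1}2<r^3$ bad vertices. Hence, in a good coloring, a rainbow $K_{r-1}$ has fewer than $r^3$ common neighbors.
\item[(b)] A triangle has at most three bad vertices. If it has three, then each vertex of the triangle is joined to one of them in the color of the opposite side.
\end{enumerate}
\end{obs}

\begin{proof}
Each bad vertex for $Q$ is joined to some $x\in Q$ in a color appearing in $Q-x$. Each choice of $x$ and of this color accounts for at most one bad vertex.
\end{proof}

\section{Large cliques}\label{sec:large}

\subsection{The lower bound}

Baker et al.~\cite[Lemma 2.11]{Baker} proved that the vertices of degree at most $3$ in a rainbow $K_4$-saturated graph form a clique, by matching up colors at two such vertices. We combine this idea with a count in the spirit of the set-pair method of Bollob\'as~\cite{Bol}.

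\begin{lem}\label{lem:degree}
Let $t\ge0$ be an integer with $2t^2+3t+6\le r$. In a saturated graph $G$, the vertices of degree less than $r+t$ form a clique.
\end{lem}

\begin{proof}
Take a good coloring $c$ with as many colors as possible. Call an edge \emph{free} if no other edge has its color. We first show that a vertex $u$ of degree less than $r+t$ is incident to at most $m:=2t^2+2t+1$ edges that are not free.

If $ux$ is not free, then giving it a new color creates a rainbow copy $Q_x$ of $K_r$. Under $c$, the only repetition in $Q_x$ is $c(ux)=c(e_x)$ for some edge $e_x$ inside $N(u)$. The set $C_x=N(u)\setminus Q_x$ has at most $t$ elements. If $uy$ is another edge that is not free, then $Q_x$ does not contain both $uy$ and $e_y$, so
\begin{equation}\label{eq:hit}
C_x\cap(e_y\cup\{y\})\ne\emptyset.
\end{equation}
The edges $e_x$ are distinct, since their colors are distinct. Let $\Gamma$ be the graph they form. An end $a$ of $e_x$ is not in $C_x$, so by~\eqref{eq:hit} each other edge $e_y=ab$ has $b\in C_x$ or $y\in C_x$. Thus $\Gamma$ has maximum degree at most $2t+1$. Applying~\eqref{eq:hit} again with one fixed $x$ gives $e(\Gamma)\le 1+t+t(2t+1)=m$.

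Now suppose that $u$ and $v$ are nonadjacent and both have degree less than $r+t$. Let $W=N(u)\cap N(v)$ and $j=|W|-r+3$. Then $1\le j\le t+2\le r-3-m$, so $|W|-m\ge2j$. We can therefore choose distinct $x_1,\dots,x_j,y_1,\dots,y_j\in W$ with all $ux_i$ and $vy_i$ free. Recolor each $vy_i$ with $c(ux_i)$. The coloring remains good, since it is proper and we have only merged color classes.

Add $uv$ in a new color. A copy of $K_r$ containing $uv$ omits exactly $j-1$ vertices of $W$. It therefore contains some pair $x_i,y_i$ and is not rainbow. This contradicts saturation.
\end{proof}

\begin{prop}\label{prop:lower}
If $t\ge0$ is an integer with $2t^2+3t+6\le r$, then $\rsat(n,K_r)\ge(r-1+t/2)(n-6r)$.
\end{prop}

\begin{proof}
Let $G$ be saturated. We may assume that some vertex $u$ has degree less than $4r$, as otherwise $e(G)\ge2rn$. Each vertex outside $D=N[u]$ has at least $r-2$ neighbors in $D$. By Lemma~\ref{lem:degree}, all but at most $r+t\le 2r$ of these vertices have degree at least $r+t$. Now apply~\eqref{eq:weight}.
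\end{proof}

\subsection{The core}

For the upper bound we assume that $r$ exceeds a suitable absolute constant. Almost all vertices will be joined to a \emph{core} on $r+O(\sqrt r)$ vertices, which is forced to contain many rainbow copies of $K_{r-2}$. This alone is not enough: two such vertices could be joined by matching up their colors, as in Lemma~\ref{lem:degree}. In Section~\ref{sec:full} we prevent this by giving each of them $O(\sqrt r)$ further neighbors, whose edges dictate the colors on almost all of its edges to the core.

Let $X=\{1,\dots,r-4\}$ and $\ell=\lceil\sqrt r\,\rceil$. The \emph{rows} of $X$ are its residue classes modulo $\ell$, and the \emph{columns} are its residue classes modulo $\ell+1$. A row and a column share at most one element, and each has more than $56$ elements.

Fix a permutation $v\mapsto\bar v$ of $X$ such that $v$ and $\bar v$ never share a row or a column. For example, split $X$ into intervals of length $2$ or $3$ and permute each cyclically.

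\begin{const}\label{con:core}
The core $S$ has vertex set $X\cup\{z\}\cup Y\cup Y'$. The set $X^+=X+z$ is a clique. The vertices of $Y\cup Y'$ are called \emph{selectors}. They are joined to all of $X$ but not to $z$, and there are no edges between $Y$ and $Y'$.

We have $Y=Y_1\cup Y_2$, where $Y_i$ is a disjoint union of $14$-element sets $Y_i(R)$, one for each row or column $R$. For $i\in\{1,2\}$ and each $v\in X$, in row $R$ and column $C$, place a $K_{14,14}$ between $Y_i(R)$ and $Y_i(C)$. Its edges are called \emph{address edges}. Also add all edges between $Y_1$ and $Y_2$, except those between $Y_1(R)$ and $Y_2(R)$ for each row $R$.

We define a coloring $c_0$. All edges other than address edges receive distinct colors. Order each row cyclically, and let $v^1,\dots,v^{28}$ be the elements following $v$ in its row. Properly color the $K_{14,14}$ belonging to $i$ and $v$ with the colors $c_0(vv^j)$, where $14(i-1)<j\le14i$.

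The set $Y'$, its edges, and their colors are defined in the same way, with rows and columns interchanged.
\end{const}

The number of selectors is $s:=56(2\ell+1)$. The edges $vv^j$ used above, for both rows and columns, are all distinct. Hence each color class of $c_0$ is either a single edge, or an edge of $X$ together with a perfect matching of one $K_{14,14}$. In particular, $c_0$ is proper. Note also that the address edges form a bipartite graph.

Suppose that $v_1,v_2\in X$ lie in distinct rows $R_1,R_2$ and in columns $C_1,C_2$. A \emph{$(v_1,v_2)$-clique of $Y$} consists of $X\setminus\{v_1,v_2\}$ and one vertex from each of
\[Y_1(R_1),\quad Y_1(C_1),\quad Y_2(R_2),\quad Y_2(C_2).\]
For $v_1,v_2$ in distinct columns, $(v_1,v_2)$-cliques of $Y'$ are defined likewise. At least one of the two definitions applies to any distinct $v_1,v_2$, and both apply to $v,\bar v$.

\begin{lem}\label{lem:core}
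Under $c_0$, every $(v_1,v_2)$-clique is a rainbow $K_{r-2}$, and $S$ has no rainbow $K_{r-1}$.
\end{lem}

\begin{proof}
A $(v_1,v_2)$-clique contains exactly two address edges. Their colors belong to two distinct edges of $X$, one at $v_1$ and one at $v_2$, and neither edge is in the clique. This proves the first statement.

A clique containing $z$ has at most $r-3$ vertices. By symmetry, it remains to consider a rainbow clique $K\subseteq X\cup Y$. It has at most two vertices in each $Y_i$. If it has two, then they span an address edge, so $K$ omits a vertex of the corresponding row. If this happens for both $i=1$ and $i=2$, then the two rows are different. Hence $|K|\le|X|+2=r-2$.
\end{proof}

We next force these cliques to be rainbow in every good coloring. A \emph{slot} is a pair $(x,\gamma)$ such that $S$ has a triangle $xab$ with $c_0(ab)=\gamma$. Each triangle thus has three slots.

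Suppose that $S$ has an edge $xw$ of color $\gamma$. For any triangle $xab$ with this slot, the edges $xw$ and $ab$ cannot lie in the same $K_{14,14}$, because $x$ is adjacent to both $a$ and $b$. So one of them is an address edge and the other lies in $X$, and $\{x,a,b,w\}$ is a clique. In this case we call $w$ the \emph{witness} of the slot. Moreover, the colors of $xa$ and $xb$ then occur only once in $S$, so at most one slot of any triangle has a witness in $S$.

The triangles having a given slot either all avoid $Y'$ or all avoid $Y$. If $x$ is a selector, this holds because there are no edges between $Y$ and $Y'$. Otherwise it holds because no color class meets both $Y$ and $Y'$.

\begin{const}\label{con:hub}
We extend $S$ and $c_0$ to a colored graph $\hS$ in two steps.
\begin{enumerate}
\item For each slot $(x,\gamma)$ without a witness, add a \emph{new witness} $w$. Join it to all of $S\setminus Y'$ or to all of $S\setminus Y$, choosing a set that contains all triangles with this slot. Put $c_0(xw)=\gamma$.

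Each triangle $\Delta$ of $S$ now has three distinct witnesses $w$, and each $\Delta+w$ is a $K_4$ that is not rainbow. Let $\mathcal F$ be the family of these sets $\Delta+w$.
\item For each $F\in\mathcal F$, add a complete $(r-4)$-partite graph $T_F$ with parts of size $r^3$, indexed by $X$. Join the part indexed by $v$ to $F$ and to a $(v,\bar v)$-clique $Q_v$. For a given $F$, choose all $Q_v$ to be cliques of $Y$, or all to be cliques of $Y'$. If $F$ contains a new witness, use the one of $Y,Y'$ to which that witness is not joined.
\end{enumerate}
\end{const}

\begin{lem}\label{lem:hubgood}
The coloring $c_0$ of $\hS$ is good.
\end{lem}

\begin{proof}
It is proper by construction. Let $K$ be a rainbow clique. If $K$ avoids every $T_F$, then it has at most one vertex outside $S$, so $|K|\le r-1$ by Lemma~\ref{lem:core}.

Otherwise $K$ meets exactly one $T_F$, say in the parts indexed by $I\subseteq X$. We have $|K\cap F|\le3$, and $K':=K\setminus(T_F\cup F)$ lies in $Q_v$ for every $v\in I$. If $K'$ contains no selector, then $K'\subseteq X\setminus I$, so $|K|\le|X|+3=r-1$.

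Suppose that $K'$ contains a selector. By the choice of the $Q_v$, the clique $K$ contains no new witness. If $|I|=1$, Lemma~\ref{lem:core} again gives $|K|\le r-1$. So let $|I|\ge2$, and put $\bar I=\{\bar v:v\in I\}$. Since the cliques $Q_v$ with $v\in I$ share a selector, one of $I,\bar I$ lies in a single row or column. Hence $I\cap\bar I=\emptyset$. These cliques share at most two selectors, since distinct elements of $X$ cannot share both a row and a column. Therefore
\[|K|\le |I|+3+2+(|X|-2|I|)=r+1-|I|\le r-1.\qedhere\]
\end{proof}

\begin{lem}\label{lem:force}
Let $c$ be a good coloring of a graph $G\supseteq\hS$.
\begin{enumerate}
\item[(a)] Let $Q$ be a clique of $S$ that is rainbow under $c_0$. Let $u\notin S$ be a common neighbor of $Q$ that is not the witness of a slot $(x,\gamma)$ with $x\in Q$. Then $Q+u$ is rainbow under $c$.
\item[(b)] Each vertex of $\hS\setminus S$ has fewer than $r^3$ neighbors that are adjacent to all of $S$.
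\item[(c)] No color of $c$ appears on three edges between $X$ and $Y\cup Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
No $F\in\mathcal F$ is rainbow under $c$. Otherwise Observation~\ref{obs:bad}(a) would let us extend it to a rainbow $K_r$, using one part of $T_F$ at a time. By Observation~\ref{obs:bad}(b), the bad vertices under $c$ for any triangle of $S$ are therefore exactly its three witnesses.

For (a), a repeated color in $Q+u$ would give a triangle in $Q$ with a witness in $Q+u$. This witness is not in $Q$, since $Q$ is rainbow under $c_0$, and it is not $u$ by hypothesis.

For (b), let $w\in\hS\setminus S$. If $w\in T_F$, then $w$ is joined to some $Q_v$. If $w$ is the new witness of $(x,\gamma)$, then it is joined to a $(v,\bar v)$-clique avoiding $x$. In both cases (a) gives a rainbow $K_{r-1}$ in $S+w$, and Observation~\ref{obs:bad}(a) applies.

For (c), suppose that distinct edges $vy$ and $v'y'$ have the same color, where $v,v'\in X$ and $y,y'$ are selectors. By Observation~\ref{obs:bad}(b), the vertex $y'$ is a witness of the triangle $vv'y$. Thus $\{v,v',y,y'\}$ is a clique of $S$ that is not rainbow under $c_0$, so $yy'$ is an address edge. Three edges of one color would give a triangle of address edges, which is impossible.
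\end{proof}

\subsection{The full construction}\label{sec:full}

Put $h=|X^+|=r-3$. Let $p$ be the least positive integer with $p^2-2p\ge h$, and put $\mu=h+2p$. Then $p=\sqrt r+O(1)$ and $p^2-2p\le\mu\le p^2$. Obtain $\Lambda$ from $K_{p,p}$ by deleting $p^2-\mu$ edges of a Hamilton cycle. Thus $\Lambda$ has $\mu$ edges and minimum degree at least $p-2$.

\begin{lem}\label{lem:schedule}
There are bijections $\sigma_1,\dots,\sigma_\mu:E(\Lambda)\to X^+\cup V(\Lambda)$ such that
\begin{enumerate}
\item[(a)] if $\sigma_j(e)\in V(\Lambda)$, then $\sigma_j(e)$ is an end of $e$;
\item[(b)] for each $e\in E(\Lambda)$ and $x\in X^+$, exactly one $j$ has $\sigma_j(e)=x$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $2p\cdot e(\Lambda[U])\le\mu|U|$ for all $U\subseteq V(\Lambda)$. For $|U|\le2p-4$, this follows from $e(\Lambda[U])\le|U|^2/4$ and $\mu\ge p(p-2)$. If $|U|=2p-i$ with $1\le i\le3$, then at least $i(p-2)-2\ge ip/2\ge i\mu/(2p)$ edges have an end outside $U$, which suffices. For $U=V(\Lambda)$ there is equality.

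By Hall's theorem, we can therefore match $2p$ copies of each edge perfectly with $\mu$ copies of each vertex, so that edges are matched only to their ends. Regard this matching as a bipartite multigraph between $E(\Lambda)$ and $V(\Lambda)$. Also join each $e\in E(\Lambda)$ once to each $x\in X^+$. The resulting bipartite multigraph is $\mu$-regular, so by K\H{o}nig's theorem it splits into $\mu$ perfect matchings. These are the $\sigma_j$.
\end{proof}

Replace each vertex of $\Lambda$ by a \emph{group} of $q$ vertices and each edge by a complete bipartite graph. Call the resulting $\mu q^2$ edges \emph{links}. Let $A$ and $B$ be the two sides, and put $M=A\cup B$. For a link $ab$, we write $\sigma_j(ab)$ for the value of $\sigma_j$ on the corresponding edge of $\Lambda$.

We need partitions $\mathcal A_1,\dots,\mathcal A_\mu$ of $A$ into \emph{blocks}, each having one vertex in every group of $A$, such that the incidence graph of vertices and blocks has girth greater than $2s$. Such an incidence graph is just a $q$-fold cover of $K_{p,\mu}$ with that girth.

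These covers exist by a standard construction. Given a graph with edge set $E$, replace each vertex $v$ by the vertices $(v,\xi)$ with $\xi\in\mathbb F_2^E$, and join $(u,\xi)$ to $(v,\xi+\mathbf 1_{uv})$ for each edge $uv$. A cycle in this cover projects to a non-backtracking closed walk that uses every edge an even number of times, so the girth at least doubles. Iterating, and then taking disjoint unions, gives the required cover whenever $q$ is a multiple of some $q_0=q_0(r)$.

Choose partitions $\mathcal B_1,\dots,\mathcal B_\mu$ of $B$ in the same way, and let
\[L=\{(j,\alpha,\beta):1\le j\le\mu,\ \alpha\in\mathcal A_j,\ \beta\in\mathcal B_j\}.\]
For $u=(j,\alpha,\beta)\in L$, let $E_u$ be the set of links inside $\alpha\cup\beta$. These form a copy of $\Lambda$. For each fixed $j$, the sets $E_u$ partition the links. Note that $|L|=\mu q^2$ equals the number of links.

\begin{lem}\label{lem:sparse}
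The sets $E_u$ have the following properties.
\begin{enumerate}
\item[(a)] If $u\ne u'$, then $|E_u\cap E_{u'}|\le1$.
\item[(b)] If $\mathcal E$ is a set of at most $s$ links, then at most $2s$ elements $u\in L$ have $|E_u\cap\mathcal E|\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u$ and $u'$ have the same index $j$, then $E_u$ and $E_{u'}$ are disjoint. Otherwise (a) follows because two blocks share at most one vertex.

For (b), the ends of $\mathcal E$ in $A$ and the blocks containing them induce a forest in the incidence graph, by the girth condition. Root each tree at a vertex of $A$, and do the same on the side of $B$.

Suppose that $u=(j,\alpha,\beta)$ has $|E_u\cap\mathcal E|\ge2$. At most one link joins the parent of $\alpha$ to the parent of $\beta$. So for some $ab\in E_u\cap\mathcal E$, either $\alpha$ is the parent of $a$ or $\beta$ is the parent of $b$. The link $ab$ and the choice between these two options determine $j$, and hence $u$.
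\end{proof}

\begin{const}\label{con:full}
Let $n$ be large in terms of $r$. We extend $\hS$ to an $n$-vertex graph $G_0$ by adding the following.
\begin{enumerate}
\item The set $M$ with its links. Each vertex of $M$ is joined to $X^+$.
\item The set $L$. Each $(j,\alpha,\beta)\in L$ is joined to $S\cup\alpha\cup\beta$.
\item Sets $A^*$ and $B^*$ of size $r^3$, joined to $X^+\cup A$ and to $X^+\cup B$, respectively.
\item A set $Z$ joined to $S\cup A^*\cup B^*$. For each $a\in M$, it contains its own set of $3\binom h2$ \emph{guards of $a$}, which are also joined to $a$. Its other vertices bring the order up to $n$.
\end{enumerate}
We take $q$ to be the largest multiple of $q_0$ for which this is possible. Then $|L|=n-O_r(\sqrt n)$.
\end{const}

\begin{prop}\label{prop:good}
The graph $G_0$ has a good coloring.
\end{prop}

\begin{proof}
We extend $c_0$. First give distinct new colors to the links and to the edges between $M$ and $X^+$. Then, for each $u=(j,\alpha,\beta)\in L$ and each link $ab\in E_u$, proceed as follows.
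\begin{itemize}
\item If $\sigma_j(ab)=x\in X^+$, put $c_0(ux)=c_0(ab)$. By Lemma~\ref{lem:schedule}(b), this color is used only once at $x$.
\item Otherwise, name the ends of the link so that $\sigma_j(ab)$ is the group of $a$. Put $c_0(ua)=c_0(bx)$, choosing $x\in X^+$ so that this color is not yet present at $u$ or $a$.
\end{itemize}
The choice in the second case is possible. At most $2p$ of the colors $c_0(bx)$ are present at $u$. At most $2p$ are present at $a$, since only $2p$ indices $j$ have $\sigma_j(ab)\notin X^+$. Finally, $4p<h$. Since each $\sigma_j$ is a bijection, no edge is colored twice.

Index the guards $w$ of $a$ by the unordered and the ordered pairs of distinct vertices of $X^+$. For the pair $\{x,x'\}$, put $c_0(wa)=c_0(xx')$. For the pair $(x,x')$, put $c_0(wx')=c_0(ax)$. All remaining edges get new colors. The result is proper.

Suppose that $K$ is a rainbow $K_r$. If $K$ meets $\hS\setminus S$, then it lies in $\hS$, contrary to Lemma~\ref{lem:hubgood}. If not, and $K$ contains a selector, then $K\subseteq S\cup L\cup Z$. As $L\cup Z$ is independent, this contradicts Lemma~\ref{lem:core}.

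Hence $K\cap\hS\subseteq X^+$. Since $M\cup A^*\cup B^*$ induces a bipartite graph, $K$ consists of $X^+$ and a triangle with one vertex in $L\cup Z$. Either this triangle is $uab$ with $u\in L$ and $ab\in E_u$, or it contains some $a\in M$ and a guard of $a$. In both cases we have placed a repeated color in $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be a saturated supergraph of $G_0$ on the same vertex set, and let $c$ be any good coloring of $G$. The word ``link'' still refers only to edges of $G_0$. We show first that $c$ shares the main feature of $c_0$.

\begin{lem}\label{lem:guard}
For each $a\in M$, the clique $X^++a+y$ is rainbow whenever $y\notin\hS$ is a neighbor of $a$ in $G$ that is not a guard of $a$. Moreover, the edges between $M$ and $X^+$ have distinct colors.
\end{lem}

\begin{proof}
Every $y\notin\hS$ is joined to $X^+$, and $X^++y$ is rainbow by Lemma~\ref{lem:force}(a). So if such a vertex $y$ is bad for $X^++a$, then
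\begin{equation}\label{eq:guard}
c(ya)=c(xx')\qquad\text{or}\qquad c(yx')=c(ax)
\end{equation}
for some distinct $x,x'\in X^+$. For fixed $a$ there are $3\binom h2$ such equations. By properness, each is satisfied by at most one vertex $y$.

For a guard $w$ of $a$, the $(r-1)$-clique $X^++a+w$ has $r^3$ common neighbors in $A^*\cup B^*$. It is therefore not rainbow, by Observation~\ref{obs:bad}(a). Thus the guards of $a$ use up all the equations~\eqref{eq:guard}, and no other vertex satisfies any of them. This gives the first statement. Taking $y\in M$ in the second equation of~\eqref{eq:guard} gives the second.
\end{proof}

\begin{lem}\label{lem:rigid}
The graphs $G$ and $G_0$ have the same edges between $L$ and $M$. The links have distinct colors under $c$. For every $u\in L$ and $x\in X^+$, the color $c(ux)$ is the color of a link in $E_u$.
\end{lem}

\begin{proof}
For $u\in L$, let $M_u=N_G(u)\cap M$, and let $m(u)$ be the number of links inside $M_u$. The $2p$ original neighbors of $u$ in $M$ span $h+2p$ links. Each other vertex of $M$ has at least $p-2\ge2$ links to them. Hence
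\begin{equation}\label{eq:demand}
m(u)\ge h+|M_u|,
\end{equation}
with equality only if $u$ has gained no neighbor in $M$.

Consider a pair $(u,ab)$, where $ab$ is a link inside $M_u$. The $r$-clique $X^++u+a+b$ is not rainbow. By Lemma~\ref{lem:guard}, it becomes rainbow when any one of $u,a,b$ is deleted. So for some $x\in X^+$, one of the following holds:
\begin{enumerate}
\item[(I)] $c(ux)=c(ab)$;
\item[(II)] $c(ua)=c(bx)$ or $c(ub)=c(ax)$.
\end{enumerate}
By properness, each link is in at most $h$ pairs of type (I), one for each $x$. By the second statement of Lemma~\ref{lem:guard}, each edge between $L$ and $M$ accounts for at most one pair of type (II). There are $|L|$ links, so
\[\sum_{u\in L}m(u)\le h|L|+\sum_{u\in L}|M_u|.\]
Comparing this with~\eqref{eq:demand}, we have equality throughout. This proves the first statement. It also shows that each link $e$ is in exactly $h$ pairs of type (I). That is, for every $x\in X^+$ there is $u\in L$ with $e\in E_u$ and $c(ux)=c(e)$.

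Two links of the same color would therefore both lie in $E_u$ for $h$ different vertices $u$, contrary to Lemma~\ref{lem:sparse}(a). So the links have distinct colors. For fixed $x$, the map $e\mapsto u$ is thus an injection from the $|L|$ links to $L$. It is therefore a bijection, which proves the last statement.
\end{proof}

\begin{lem}\label{lem:low}
We have $e(G[L])\le2s|L|$.
\end{lem}

\begin{proof}
For $u,u'\in L$, say that $u$ \emph{points to} $u'$ if at least two colors appear both on edges from $u$ to $Y\cup Y'$ and on edges from $u'$ to $X$. Let $\mathcal E$ be the set of links whose colors appear on edges from $u$ to $Y\cup Y'$. By Lemma~\ref{lem:rigid}, we have $|\mathcal E|\le s$, and $|E_{u'}\cap\mathcal E|\ge2$ whenever $u$ points to $u'$. By Lemma~\ref{lem:sparse}(b), each $u$ points to at most $2s$ vertices.

It thus suffices to rule out an edge $uu'$ of $G[L]$ in which neither end points to the other. Given such an edge, define a graph $P$ on $X\cup Y\cup Y'$. An edge $xy$ of $S$ belongs to $P$ if
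\[c(ux)=c(u'y),\qquad c(uy)=c(u'x),\qquad\text{or}\qquad c(xy)=c(uu').\]
This graph has three properties.
\begin{itemize}
\item Its maximum degree is at most $3$, since $c$ is proper.
\item It has at most two edges inside $X$. The first two equations together give at most one, by Lemmas~\ref{lem:rigid} and~\ref{lem:sparse}(a). The third gives at most one, since $X$ is rainbow.
\item It has at most four edges between $X$ and the selectors. Each of the first two equations gives at most one, since neither of $u,u'$ points to the other. The third gives at most two, by Lemma~\ref{lem:force}(c).
\end{itemize}

Choose distinct $v_1,v_2\in X$ that cover the edges of $P$ inside $X$. Then choose the four selectors of a $(v_1,v_2)$-clique $Q$ one at a time. At each step, exclude the at most $4$ selectors with a $P$-neighbor in $X$ and the at most $9$ $P$-neighbors of the selectors already chosen. There are $14$ candidates, so a choice remains. The resulting clique $Q$ spans no edge of $P$.

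Both $Q+u$ and $Q+u'$ are rainbow by Lemma~\ref{lem:force}(a). A repeated color in $Q+u+u'$ would therefore lie on a perfect matching of $\{u,u',x,y\}$ for some $x,y\in Q$, making $xy$ an edge of $P$. So $Q+u+u'$ is a rainbow $K_r$, a contradiction.
\end{proof}

We can now complete the proof of the main theorem.

\mainthm*

\begin{proof}
For the lower bound, take the largest $t$ allowed in Proposition~\ref{prop:lower}. Then $2(t+3)^2>r$, so $r-1+t/2>r+\sqrt{r/8}-5/2$. The bound follows for large $n$.

For the upper bound, recall that $\rsat(n,K_r)=O_r(n)$ by the bounds quoted in the introduction. By enlarging $\kappa$, we may assume that $r$ is large. We count the edges of $G$.

There are $(r-3+s)|L|$ edges between $L$ and $S$. By Lemma~\ref{lem:rigid} there are $2p|L|$ between $L$ and $M$, and by Lemma~\ref{lem:low} there are at most $2s|L|$ inside $L$. There are at most $2p^2q^2\le3|L|$ inside $M$.

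The remaining edges number $O_r(\sqrt n)$. To see this, recall that only $O_r(\sqrt n)$ vertices lie outside $L$, and that $|\hS\cup A^*\cup B^*|=O_r(1)$.
\begin{itemize}
\item There are $O_r(\sqrt n)$ edges that meet $\hS\cup A^*\cup B^*$ and avoid $L$.
\item Each vertex of $\hS\setminus S$ has fewer than $r^3$ neighbors in $L$, by Lemma~\ref{lem:force}(b).
\item Each $w\in Z$ forms a rainbow $K_{r-1}$ with any $(v,\bar v)$-clique, by Lemma~\ref{lem:force}(a). So $w$ has fewer than $r^3$ neighbors in $L\cup Z$.
\item For $a\in A$ and $a^*\in A^*$, the clique $X^++a+a^*$ is rainbow by Lemma~\ref{lem:guard}, so it has fewer than $r^3$ common neighbors. Hence $a$ has fewer than $r^3$ neighbors in $Z$. Since every vertex of $L$ has a neighbor in $A$, the vertex $a^*$ has fewer than $r^3|A|$ neighbors in $L$. The same holds for $B$ and $B^*$.
\end{itemize}
In total, $e(G)\le(r+3s+2p)n+O_r(\sqrt n)$. Since $3s+2p=338\sqrt r+O(1)$, the theorem follows.
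\end{proof}

\section{Cliques on four vertices}\label{sec:four}

In this section $r=4$, and $G$ is a saturated graph on $n$ vertices. By~\cite[Lemma 2.11]{Baker}, the vertices of degree at most $3$ form a clique, so there are at most four of them.

The next lemma is implicit in the proof of~\cite[Theorem 1.1]{Baker}, and we include a condensed form of their argument. The new step, which follows the lemma, replaces their dominating set of order $\sqrt n$ by one of bounded size.

\begin{lem}\label{lem:book}
Let $xy\in E(G)$ and $U=N(x)\cap N(y)$. Then $G[U]$ has maximum degree at most $3$, and $e(G)\ge\frac72|U|-O(1)$.
\end{lem}

\begin{proof}
Let $W=V(G)\setminus(U\cup\{x,y\})$, and fix a good coloring $c$ with $c(xy)=0$. Each edge of $G[U]$ whose color is not $0$ can be oriented as $v\to v'$ so that $c(xv)=c(yv')$. By properness, each vertex has at most one incoming arc, one outgoing arc, and one edge of color $0$. So $G[U]$ has maximum degree at most $3$, and the arcs split $U$ into directed paths and cycles.

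If $a\to b\to d$ and $ad$ is an edge of color $0$, then
\begin{equation}\label{eq:triangle}
c(xd)=c(ab)\qquad\text{and}\qquad c(ya)=c(bd).
\end{equation}
Indeed, properness excludes any other repetition in $\{x,a,b,d\}$ or $\{y,a,b,d\}$.

Call $v\in U$ \emph{light} if $d_W(v)=0$. Two light vertices without edges of color $0$ are at distance at most $2$ in $G[U]$, since otherwise they could be joined in color $0$. So there are at most ten such vertices. Call these, and the vertices of degree at most $3$, \emph{exceptional}.

Let $g(v)=d_W(v)$ if $v$ has an edge of color $0$ in $G[U]$, and let $g(v)=d_W(v)-\frac12$ otherwise. Put $D=V(G)\setminus U$. The sum of $f_D(v)-\frac72$ equals $\sum g(v)$ over a directed cycle, and $\sum g(v)-1$ over a directed path. We have $g\ge-\frac12$ everywhere, and $g\ge0$ at vertices that are not exceptional. Call a path \emph{poor} if it has no exceptional vertex and $\sum g(v)<1$. By~\eqref{eq:weight}, it suffices to show that there are at most ten poor paths.

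A poor path has at most one vertex that is not light. Such a vertex has one neighbor in $W$ and no edge of color $0$ in $G[U]$. It follows that no $K_4$ meets both a poor path and $W$. Also, a poor path has at least two vertices, since a single vertex would have degree at most $3$.

\begin{claim}\label{cl:end}
Let $\dots\to v_1\to v_0$ be a poor path. There is a matching $\Pi$, consisting of $xv_0$ and at most one arc of the path, such that giving all of $\Pi$ one new color keeps $c$ good. Every $K_4$ containing an edge of $\Pi$ lies in $N[v_0]\setminus W$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:end}]
A $K_4$ containing $x,y,v_0$ repeats the color $0$ or the color $c(yv_0)$. So if $v_0$ is in no triangle of $G[U]$, we take $\Pi=\{xv_0\}$.

Otherwise $v_1$ has a predecessor $v_2$ with $c(v_2v_0)=0$. Suppose that $v_1$ and $v_2$ have another common neighbor in $U$. It must be a predecessor $v_3$ of $v_2$ with $c(v_3v_1)=0$. By~\eqref{eq:triangle}, we have $c(yv_3)=c(v_2v_1)=c(xv_0)$, so $v_3$ has no predecessor. Then $v_0,\dots,v_3$ are light and form a component of $G[U]$. Add $v_0v_3$, and properly recolor the $K_6$ on these vertices and $x,y$ with $0$ and four new colors, keeping $c(xy)=0$. This coloring is good, a contradiction.

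So the only common neighbors of $v_1$ and $v_2$ are $x,y,v_0$. Take $\Pi=\{xv_0,v_2v_1\}$. After recoloring, $\{x,v_0,v_1,v_2\}$ repeats the new color, $\{x,y,v_1,v_2\}$ repeats $c(yv_1)$, and $\{y,v_0,v_1,v_2\}$ repeats $c(yv_2)$ by~\eqref{eq:triangle}.
\end{proof}

Interchanging $x$ and $y$ reverses the arcs, so the claim also holds for first vertices, with $y$ in place of $x$. Suppose that there are eleven poor paths. By this symmetry, we may assume that one of them has a light last vertex $v$. Another has its first vertex $v'$ at distance at least $3$ from $v$ in $G[U]$.

Let $\Pi\ni xv$ and $\Pi'\ni yv'$ be given by the claim. Their union is a matching, and no $K_4$ of $G$ contains edges of both. Give $\Pi\cup\Pi'$ one new color, and add $vv'$ in another. The only new $K_4$ is $\{x,y,v,v'\}$, which is not rainbow. This contradicts saturation.
\end{proof}

\fourthm*

\begin{proof}
The upper bound is proved in~\cite{Baker,LM}. For the lower bound, we may assume that some vertex $u$ has degree at most $6$. Call a set $D\supseteq N[u]$ \emph{sufficient} if every vertex of degree $4$ outside $D$ has at least three neighbors in $D$. Every vertex outside $N[u]$ has at least two neighbors in $N(u)$. So if $D$ is sufficient, then $f_D(v)\ge\frac72$ for all but at most four $v\notin D$. By~\eqref{eq:weight}, we are done if there is a sufficient set of bounded size.

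If $N[u]$ is not sufficient, there is a vertex $z\notin N[u]$ of degree $4$ with $N(u)\cap N(z)=\{x,y\}$ for some edge $xy$. Let $U=N(x)\cap N(y)$ and $W=V(G)\setminus(U\cup\{x,y\})$. By Lemma~\ref{lem:book}, we may assume that $|W|\ge18$. Put
\[B=\{v\in U\cup W: d_W(v)\ge|W|/3\}.\]

Every $v\in U$ of degree $4$ has a neighbor in $B$. Indeed, write $N(v)=\{x,y,a,b\}$. Each $w\in W\setminus\{a,b\}$ has at least two common neighbors with $v$, and is not adjacent to both $x$ and $y$. It is therefore adjacent to $a$ or $b$. So one of $a,b$ has at least $(|W|-2)/2\ge|W|/3$ neighbors in $W$.

\emph{Case 1: $|B|\le20$.} A vertex outside $N[u]\cup N[z]$ has at least two neighbors in each of $N(u)$ and $N(z)$. It therefore has at least three neighbors in their union, or else lies in $U$. Hence $N[u]\cup N[z]\cup B$ is a sufficient set of bounded size.

\emph{Case 2: $|B|\ge21$.} Let $D=W\cup\{x,y\}$, and give each $v\in U$ the weight $f_D(v)=2+d_W(v)+\frac12d_U(v)$. Ignore the at most four vertices of degree at most $3$. Then a vertex of weight less than $\frac72$ has degree $4$, no neighbor in $W$, and weight $3$. Such a vertex has a neighbor in $B\cap U$.

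Let each vertex of $B\cap U$ pass weight $\frac12$ to each of its at most three neighbors in $U$. It keeps at least $\frac12+|W|/3\ge\frac72+|W|/6$. Also, $e(G[W])\ge|B\cap W|\,|W|/6$. By~\eqref{eq:weight},
\[e(G)\ge\frac72|U|+\frac{|B|\,|W|}6-O(1)\ge\frac72\bigl(|U|+|W|\bigr)-O(1)=\frac72n-O(1).\qedhere\]
\end{proof}

\end{document}
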